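\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hks}{h_{\mathrm{KS}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title{A proof of the $D^2$ law for chaos and entanglement on the MPS manifold of a Brownian chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projecting quantum dynamics onto matrix product states (MPS) of bond dimension $D$ gives a chaotic classical system. Its Kolmogorov-Sinai entropy, divided by $D^2$, has been proposed as an upper bound on the growth rate of entanglement, on the basis of numerics and an approximate bosonic theory. Here, we determine the relation rigorously for a chain of $d$-level sites with Brownian nearest-neighbour couplings of strength $\gamma$. The sum of the positive Lyapunov exponents per bond is $\hks=\gamma D^2[1+O(d^{-1/2})]$, uniformly in $D$ and in the length of the chain. At large $d$, the annealed R\'enyi entropy of index $1<\alpha\le2$ of the exact quantum state grows at the rate $\frac{\alpha}{\alpha-1}\hks/D^2$. The von Neumann rate is instead bounded above and below by constant multiples of $(\ln d)\,\hks/D^2$. The proposed bound therefore holds in this model with an extra factor $\ln d$, and fails without it. For arbitrary nearest-neighbour Hamiltonians we also show that the bosonic theory overcounts pair creation by exactly $\Tr\Gamma^{-1}$, where $\Gamma$ is the density matrix on the bond.
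\end{abstract}

\maketitle

\section{Introduction}

The strength of classical chaos is measured by the Kolmogorov-Sinai (KS) entropy, which Pesin's theorem identifies with the sum of the positive Lyapunov exponents \cite{Pesin}. Unitary evolution preserves distances and has no such exponents, so the growth rate of entanglement often takes their place. For unstable quadratic bosonic Hamiltonians the two notions are provably connected \cite{Bianchi}. A spin chain has no classical limit to compare with, but the time-dependent variational principle (TDVP) supplies a substitute. It turns the Schr\"odinger equation into a Hamiltonian flow on the K\"ahler manifold of matrix product states (MPS) of bond dimension $D$ \cite{TDVP,Geometry}.

Hallam, Morley and Green computed the Lyapunov spectrum of this flow numerically, and found that its KS entropy tracks entanglement growth after division by a factor of order $D^2$ \cite{Hallam}. Leontica and Green explained the connection through the squeezing of a Husimi distribution on the manifold \cite{LG}. They attributed the factor $D^2$ to an overcounting of bosonic pair states, and concluded that the rescaled KS entropy bounds the entanglement rate from above. Their argument keeps only quadratic fluctuations, is made at a fixed point, and uses an approximate resolution of the identity. They have since developed the bosonic description \cite{LGzero} and derived the natural measure on the manifold \cite{LGmeasure}. Other work relates entanglement growth to the leakage out of the manifold \cite{Michailidis}, and for a Rydberg chain a growth rate far above the KS entropy has been reported \cite{Werman}. To our knowledge, no relation between the two rates has been proved for an interacting chain at general $D$.

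Here, we prove such a relation for the Brownian GUE chain, a standard model of local chaotic dynamics \cite{VM}. We treat both the nonlinear projected flow and the exact quantum evolution without approximation. When the local dimension $d$ exceeds an absolute constant, the KS entropy per bond is of order $D^2$ for every $D$ and every length, and we find its coefficient at large $d$. It fixes the R\'enyi growth rates, while the von Neumann rate is larger by a factor of order $\ln d$. The precise statements are Eqs.~\eqref{eq:A}--\eqref{eq:law}.

The main difficulty is to bound a sum of very many exponents from below. Exact formulas of this kind, such as those of Newman \cite{Newman} and of Kontsevich, Zorich and Forni \cite{Forni}, rest on a rotational symmetry that local noise lacks. Quantitative lower bounds on the top exponent of stochastic flows are known \cite{BBPS} (see also \cite{Flows}), but we need the whole sum, with errors uniform in the dimension. We obtain it from a stable version of the Kontsevich-Zorich-Forni formula.

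Sec.~\ref{sec:mps} defines the model and states the results. In Sec.~\ref{sec:count} we find the exact overcounting factor, and in Sec.~\ref{sec:schmidt} we bound its average over the manifold. The KS entropy is computed in Sec.~\ref{sec:ks} and the entanglement rates in Sec.~\ref{sec:ent}. Sec.~\ref{sec:disc} discusses the scope of the results. Two appendices contain the remaining estimates.

\section{The MPS manifold and the Brownian chain}
\label{sec:mps}

This section fixes notation and states the results. Take $N\ge2$ qudits of dimension $d\ge2$, with an ancilla of dimension $D$ at each end, as for the segments of Ref.~\cite{LG}. Bond $i$, for $0\le i\le N$, has the left ancilla and $i$ qudits on its left. The vectors of Schmidt rank exactly $D$ on every bond form a complex manifold of dimension $n=N(d-1)D^2+D^2$ \cite{Geometry}. We write $\mathcal M$ for its unit vectors. If $D$ is a power of $d$, the ancillae can be regarded as further qudits, and this is the usual open-boundary MPS manifold.

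For $\psi\in\mathcal M$, let $\rho_i$ be the reduced state to the left of bond $i$. Let $\mathcal L_i$ and $\mathcal R_i$ be the spans of the left and right Schmidt vectors, and let $\Gamma_i$ be the restriction of $\rho_i$ to $\mathcal L_i$. We set
\begin{equation}
\tau_i=\Tr\Gamma_i^{-1}=D^2(1+\chi_i),
\end{equation}
so that $\chi_i\ge0$, with equality for a flat Schmidt spectrum. The tangent space $\mathcal T$ is spanned by the single-tensor variations $\mathcal L_{j-1}\otimes\mathbb C^d\otimes\mathcal R_j$. For each $i$ it has the orthogonal decomposition \cite{Unifying}
\begin{equation}
\label{eq:tangent}
\mathcal T=\bigoplus_{j=1}^{i}\mathcal X_j\oplus(\mathcal L_i\otimes\mathcal R_i)\oplus\bigoplus_{j=i}^{N-1}\mathcal Y_j ,
\end{equation}
where $\mathcal X_j=[(\mathcal L_{j-1}\otimes\mathbb C^d)\ominus\mathcal L_j]\otimes\mathcal R_j$ and $\mathcal Y_j=\mathcal L_j\otimes[(\mathbb C^d\otimes\mathcal R_{j+1})\ominus\mathcal R_j]$. With $\Pi$ the projector onto $\mathcal T$, the TDVP equation is $i\dot\psi=\Pi H\psi$. It is Hamiltonian and conserves the norm, so it preserves the normalised Riemannian volume $\mu$ of $\mathcal M$. Averages over $\mu$ are written $\langle\cdot\rangle$.

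Let $O_p$ be a basis of Hermitian $d\times d$ matrices with $\Tr O_pO_q=\delta_{pq}$. For $a=(i,p,q)$ with $1\le i\le N-1$, let $T_a=O_p\otimes O_q$ act on qudits $i$ and $i+1$. The Brownian chain is the Stratonovich equation
\begin{equation}
\label{eq:model}
\mathrm d\psi=-i\frac{\sqrt\gamma}{d}\sum_aT_a\psi\circ \mathrm dW_a ,
\end{equation}
with independent standard Wiener processes $W_a$. Its projection is obtained by replacing $T_a\psi$ with $\Pi T_a\psi$.

Start the projected flow from $\mu$. App.~\ref{app:cutoff} shows that it exists for all times and has a Lyapunov spectrum. The norm and phase directions add only two zero exponents. Let $\Sigma$ be the expected sum of the positive exponents. Following Refs.~\cite{Hallam,LG}, we call this sum the KS entropy, and we write $\hks=\Sigma/(N-1)$ for its value per bond.

For the exact evolution \eqref{eq:model}, started anywhere on $\mathcal M$, let $\rho$ be the state of the left half of the chain. Define
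\begin{equation}
S_1(t)=-\E\Tr\rho\ln\rho,\qquad S_\alpha(t)=\frac{\ln\E\Tr\rho^\alpha}{1-\alpha}\quad(1<\alpha\le2),
\end{equation}
where $\E$ is the noise average. Jensen's inequality gives $S_1\ge S_\alpha$. By $\dot S_\alpha$ we mean any limit point of $S_\alpha(t)/t$ when first $N\to\infty$ and then $t\to\infty$.

\medskip\noindent\textbf{Main result.} \emph{There is an absolute constant $C$ such that, for all $d\ge2$, $D\ge1$, $N\ge2$ and $1<\alpha\le2$,}
\begin{gather}
\left|\frac{\hks}{\gamma D^2}-1\right|\le\frac{C}{\sqrt d},\label{eq:A}\\
\gamma\left(1-6d^{-(\alpha-1)/\alpha}\right)\le\frac{\alpha-1}{\alpha}\,\dot S_\alpha\le\gamma,\label{eq:B}\\
\tfrac15\gamma\ln d\le\dot S_1\le6\gamma\ln d.\label{eq:C}
\end{gather}
\emph{In particular, for $d\ge4C^2$,}
\begin{equation}
\label{eq:law}
\dot S_\alpha=\frac{\alpha}{\alpha-1}\frac{\hks}{D^2}\left[1+O\big(d^{-(\alpha-1)/\alpha}\big)\right],\qquad
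\frac{\ln d}{10}\,\frac{\hks}{D^2}\le\dot S_1\le12\ln d\,\frac{\hks}{D^2}.
\end{equation}

Throughout, $O(\cdot)$ and $\lesssim$ hide absolute constants only. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the vector or operator norm.

\section{Exact count of squeezing channels}
\label{sec:count}

In this section $H=\sum_{i=1}^{N-1}H_i$ is any nearest-neighbour Hamiltonian and $\psi$ is any point of $\mathcal M$. We show that the squeezing generated at a bond equals the leakage there multiplied by $\tau_i$. The two-site structure of the leakage is known \cite{Unifying,Hubig}, as are general formulas for the curvature of the manifold \cite{Geometry,PB}. We derive the simple form needed here directly.

Let $R=(1-\Pi)H\psi$. For tangent fields $u,v$, the second fundamental form $\II(u,v)=(1-\Pi)\partial_vu$ is symmetric and complex bilinear. Differentiating $\langle u|R\rangle=0$ gives $\langle u|\partial_v(\Pi H\psi)\rangle=\langle u|H|v\rangle+\langle\II(u,v)|R\rangle$. In a parallel orthonormal frame $e_j$, the linearised TDVP equation is therefore
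\begin{equation}
\label{eq:linear}
i\dot v=Kv+\Delta\bar v,\qquad K_{jk}=\langle e_j|H|e_k\rangle,\qquad\Delta_{jk}=\langle\II(e_j,e_k)|R\rangle .
\end{equation}
These are the equations of free bosons, with $\Delta$ the pair-creation or squeezing term.

Both $\psi$ and $H_i\psi$ lie in $\mathcal W_i=\mathcal L_{i-1}\otimes\mathbb C^d\otimes\mathbb C^d\otimes\mathcal R_{i+1}$. We identify this space with $dD\times dD$ matrices by cutting at bond $i$. Let $P$ and $P'$ project onto the column and row spaces of the rank-$D$ matrix $\psi$, and write
\begin{equation}
\label{eq:split}
H_i\psi=\xi_i+R_i,\qquad R_i=(1-P)(H_i\psi)(1-P').
\end{equation}
The vector $\xi_i$ is a sum of two single-tensor variations, so it is tangent. The vector $R_i$ is normal even to the larger manifold of all states of rank $D$ at bond $i$. Hence $\Pi H_i\psi=\xi_i$ and $R=\sum_iR_i$.

By the Schur complement formula, that larger manifold is locally the graph $v\mapsto\psi+v+(1-P)v\psi^+v(1-P')+\dots$ over its tangent space. Here $\psi^+$ is the pseudo-inverse and the omitted terms are cubic. This fixes the component of $\II$ along $R_i$. To write it, define for $A,B\in\mathcal W_i$ the bilinear forms
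\begin{equation}
m[A,B](u,v)=\Tr(A^\dagger uB^\dagger v),\qquad\mathcal S[A,B]=m[A,B]+m[A,B]^{\mathsf T},
\end{equation}
where $u$ and $v$ are first projected onto $\mathcal W_i$. Up to a relabelling of indices, $m[A,B]$ has the matrix $\bar A\otimes B^\dagger$, so $\|m[A,B]\|_p=\|A\|_p\|B\|_p$. With $\check\psi_i=(\psi^+)^\dagger$ taken at bond $i$, we obtain
\begin{equation}
\label{eq:Delta}
\bar\Delta=\langle R|\II(\cdot,\cdot)\rangle=\sum_i\mathcal S[R_i,\check\psi_i].
\end{equation}

The form $m_i=m[R_i,\check\psi_i]$ is supported on $\mathcal X_i\times\mathcal Y_i$, and $\|m_i\|_2^2=\tau_i\|R_i\|^2$. Different $m_i$ are orthogonal because the $\mathcal X_i$ are. By Eq.~\eqref{eq:tangent}, $\mathcal X_i\perp\mathcal Y_j$ for $i\le j$. An overlap between $m_i$ and $m_j^{\mathsf T}$ would thus need both $i>j$ and $j>i$, so all cross terms vanish:
\begin{equation}
\label{eq:count}
\tfrac12\|\Delta\|_2^2=\sum_i\|R_i\|^2\,\Tr\Gamma_i^{-1}.
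\end{equation}
In a short time $t$ the bosons create a pair with probability $t^2\|\Delta\|_2^2/2$, whereas the weight that actually leaves the manifold is $t^2\sum_i\|R_i\|^2$. The overcounting at bond $i$ is thus exactly $\tau_i$. It equals the estimate $D^2$ of Ref.~\cite{LG} when the Schmidt spectrum is flat, and is larger otherwise.

\section{The Schmidt spectrum on the manifold}
\label{sec:schmidt}

The factor $\tau_i$ diverges near states of lower rank. We now show that its average is nevertheless of order $D^2$ for every $d$, $D$ and $N$:
\begin{equation}
\label{eq:flat}
D^2\le\frac1{N-1}\sum_{i=1}^{N-1}\langle\tau_i\rangle\le\frac{dD^2-1}{d-1},\qquad
\sum_{i=0}^N\langle\chi_i\rangle\le\frac{2(N+1)}{d-1}.
\end{equation}

Fix a bond $0\le i\le N$. Write $\psi$ in mixed canonical form, with isometries on both sides of a $D\times D$ matrix $\Lambda$ of unit norm. Modulo gauge, a variation of one isometry is a $k\times D$ matrix $x$, where $k=(d-1)D$. It produces a vector in some $\mathcal X_j$ or $\mathcal Y_j$ with squared norm $\Tr x\Gamma_jx^\dagger$. By the orthogonality in Eq.~\eqref{eq:tangent}, $\mu$ has a density proportional to
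\begin{equation}
w=(\det\Gamma_i)^k\prod_{j=1}^{N-1}(\det\Gamma_j)^k
\end{equation}
relative to Haar isometries and uniform $\Lambda\in S^{2D^2-1}$. This is the measure of Ref.~\cite{LGmeasure} in a different gauge. Since $\tau_i\det\Gamma_i$ is bounded, every $\tau_i$ is integrable.

Let $g_j=(\Gamma_j^{-1}-D)\psi\in\mathcal L_j\otimes\mathcal R_j$. Then $\langle\psi|g_j\rangle=0$ and $\|g_j\|^2=D^2\chi_j$, and $2g_j$ is the gradient of $\ln\det\Gamma_j$ on $\mathcal M$. At fixed isometries, $g_i$ is tangent to the sphere of $\Lambda$. Away from its singularities, $\ln|\det\Lambda|^2$ is harmonic on $\mathbb C^{D^2}$, with radial part $2D\ln\|\Lambda\|_2$. Its spherical Laplacian is therefore $-4D(D^2-1)$, so $\operatorname{div}g_i=-2D(D^2-1)$.

The field $wg_i$ is polynomial in $\Lambda$ and $\bar\Lambda$, so its divergence integrates to zero over the sphere. With $G=\sum_{j=1}^{N-1}g_j$, this gives
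\begin{equation}
\label{eq:ward}
\big\langle\,\|g_i\|^2+\re\langle g_i|G\rangle\,\big\rangle=\frac{D^2-1}{d-1}.
\end{equation}
Summed over $1\le i\le N-1$, the cross terms form $\|G\|^2\ge0$, which proves the first part of Eq.~\eqref{eq:flat}. Summed over $0\le i\le N$, they form $\|G\|^2+\re\langle g_0+g_N|G\rangle\ge-\frac12(\|g_0\|^2+\|g_N\|^2)$, which proves the second.

\section{The Kolmogorov-Sinai entropy}
\label{sec:ks}

In this section we prove Eq.~\eqref{eq:A}, by showing that $\Sigma$ is close to the average of Eq.~\eqref{eq:count} summed over the noise terms. We choose units with $\gamma=d^2$. The projected flow then has generator $\frac12\sum_aX_a^2$, where the fields $X_a=-i\Pi T_a\psi$ are divergence-free.

Let $K_a$ and $\Delta_a$ be the matrices of Eq.~\eqref{eq:linear} for $H=T_a$, and put $\delta_a=-i\Delta_a$. Along an integral curve of $X_a$ we can remove $K_a$ by using a co-moving orthonormal frame, defined by $\Pi\dot e_j=-i\Pi T_ae_j$. We write $\mathcal D_a$ for the derivative of tensor components in this frame. It is compatible with the real inner product $(A,B)=\re\Tr A^\dagger B$.

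Let $\delta'_a$ be any smooth bounded fields of symmetric tensors, and define
\begin{equation}
\begin{aligned}
\mathcal N^2&=\sum_a\langle\|\delta_a\|_2^2\rangle,&
\epsilon^2&=\sum_a\langle\|\delta_a-\delta_a'\|_2^2\rangle,\\
b&=\Big\langle\Big\|\sum_a\mathcal D_a\delta_a'\Big\|_1\Big\rangle,\qquad&
\nu&=\Big\langle\sup_{\eta=\eta^{\mathsf T},\,\|\eta\|\le1}\Big|\sum_a\Tr(\eta\delta_a\eta\delta_a)\Big|\Big\rangle .
\end{aligned}
\end{equation}
The quantities $b$ and $\nu$ measure the extent to which the noise prefers a phase of squeezing. We will show that, for every $\kappa$ above an absolute constant $\kappa_0$,
\begin{equation}
\label{eq:stable}
|2\Sigma-\mathcal N^2|\lesssim\nu+b+\frac{\mathcal N^2}{\kappa}+\kappa\epsilon^2 .
\end{equation}
No derivative of $\delta_a-\delta_a'$ appears here. This is why the first-moment bound \eqref{eq:flat} is enough for a result uniform in $D$.

In App.~\ref{app:estimates} we construct $\delta_a'$ for which
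\begin{equation}
\label{eq:inputs}
|\mathcal N^2-2(N-1)d^2D^2|+\epsilon^2\lesssim(N-1)dD^2,\qquad b+\nu\lesssim(N-1)d^{3/2}D^2 .
\end{equation}
Taking $\kappa=\kappa_0\sqrt d$ in Eq.~\eqref{eq:stable} then gives Eq.~\eqref{eq:A}. The rest of the section proves Eq.~\eqref{eq:stable}.

\subsection{Squeezed wavepackets}

The linearised flow is a Bogoliubov transformation $v(t)=\mathsf A_tv(0)+\mathsf B_t\bar v(0)$. Its singular values are $e^{\pm r_k}$, with $r_k\ge0$, and those of $\mathsf A_t$ are $\cosh r_k$. Thus $\ln|\det\mathsf A_t|$ is within $n\ln2$ of $\sum_kr_k$, and
\begin{equation}
\label{eq:Sigma}
\Sigma=\lim_{t\to\infty}t^{-1}\langle\E\ln|\det\mathsf A_t|\rangle .
\end{equation}
Up to an additive constant, $\ln|\det\mathsf A_t|$ is the Wehrl entropy of the squeezed Gaussian wavepacket.

A general Gaussian wavepacket is labelled by a symmetric tensor $\zeta$ on $\mathcal T$ with $\|\zeta\|<1$. It evolves as $\zeta_t=(\mathsf A_t\zeta+\mathsf B_t)Q^{-1}$, where $Q=\bar{\mathsf B}_t\zeta+\bar{\mathsf A}_t$. The Bogoliubov relations give $Q^\dagger(1-\zeta_t^\dagger\zeta_t)Q=1-\zeta^\dagger\zeta$. They also show that $\eta_t=\bar{\mathsf A}_t^{-1}\bar{\mathsf B}_t$ is symmetric, with $\|\eta_t\|<1$. Hence $\Phi(\zeta)=-\frac12\ln\det(1-\zeta^\dagger\zeta)$ satisfies
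\begin{equation}
\label{eq:cocycle}
\Phi(\zeta_t)=\Phi(\zeta)+\ln|\det\mathsf A_t|+\ln|\det(1+\eta_t\zeta)| .
\end{equation}
Let $\tilde X_a$ be the lift of $X_a$ to pairs $(\psi,\zeta)$. In the co-moving frame, Eq.~\eqref{eq:linear} gives
\begin{equation}
\label{eq:riccati}
\dot\zeta=V_a(\zeta):=\delta_a-\zeta\delta_a^\dagger\zeta,\qquad\tilde X_a\Phi=(\delta_a,\zeta).
\end{equation}

To justify the integrations by parts, we introduce a smooth, compactly supported cutoff $\omega:\mathcal M\to[0,1]$. In the equations for both $\psi$ and $v$ we replace $\circ\,\mathrm dW_a$ by $\omega\circ\mathrm dW_a+\frac12\omega(X_a\omega)\mathrm dt$. The lifted generator becomes $L=\frac12\sum_a\tilde X_a\omega^2\tilde X_a$, and Eq.~\eqref{eq:cocycle} still holds. Therefore $e^{sL}\Phi=\Phi+\varphi_s$, where
\begin{equation}
\varphi_s(\psi,\zeta)=\E\big[\ln|\det\mathsf A_s|+\ln|\det(1+\eta_s\zeta)|\big].
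\end{equation}
This function is smooth, by the smooth dependence of the flow on its initial point \cite{Kunita}. Fix $t$ and put $\varphi=t^{-1}\int_0^t\varphi_s\,\mathrm ds$. The backward equation gives
\begin{equation}
\label{eq:backward}
L(\Phi+\varphi)=\varphi_t/t .
\end{equation}

Below, $\nabla$ and $''$ denote the gradient and Hessian in $\zeta$. For $\|\zeta\|\le\frac12$, the matrix $\eta'=(1+\eta_s\zeta)^{-1}\eta_s$ is symmetric and has norm at most $2$. The gradient $\nabla\varphi$ is an average of $\eta'^\dagger$, and $\varphi''(Y,Y')$ is an average of $-\re\Tr(\eta'Y\eta'Y')$. Consequently, uniformly in $t$ and $\omega$,
\begin{equation}
\label{eq:phibounds}
\|\nabla\varphi\|\le2,\qquad|\varphi''(Y,Y')|\le4\|Y\|_2\|Y'\|_2,\qquad|\varphi_t(\psi,\zeta)-\varphi_t(\psi,0)|\le n\ln2,
\end{equation}
and $\nabla\varphi$ is $4$-Lipschitz in operator norm.

\subsection{An adapted wavepacket}

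By the last bound in Eq.~\eqref{eq:phibounds}, we can compute $\Sigma$ by evaluating Eq.~\eqref{eq:backward} on any field $\zeta=\sigma(\psi)$ with $\|\sigma\|\le\frac12$. We choose $\sigma$ to be a critical point in $\zeta$ of
\begin{equation}
F=\varphi-\lambda\Phi,\qquad\lambda=\pm\kappa .
\end{equation}
The same penalisation idea underlies sup-convolutions in the theory of viscosity solutions \cite{CIL}.

Since $\nabla\Phi=\zeta(1-\zeta^\dagger\zeta)^{-1}$, the difference $\nabla\Phi-\zeta$ is cubic in $\zeta$. For $\kappa\ge20$, the map $\zeta\mapsto\lambda^{-1}\nabla\varphi-(\nabla\Phi-\zeta)$ is thus a contraction of the ball $\|\zeta\|\le3/\kappa$. Its fixed point $\sigma(\psi)$ is smooth by the implicit function theorem. At this point
\begin{equation}
\nabla F=0,\qquad\|\sigma\|\le3/\kappa,\qquad\Phi''(Y,Y)=[1+O(\kappa^{-2})]\,\|Y\|_2^2 .
\end{equation}

Put $Y_a=\mathcal D_a\sigma-V_a(\sigma)$. For any smooth $f(\psi,\zeta)$, the chain rule gives $X_a(f|_\sigma)=(\tilde X_af)|_\sigma+(\nabla f,Y_a)$. Apply this to $\omega^2\tilde X_af$ and average over $\mu$. The left side drops out, leaving
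\begin{equation}
2\langle(Lf)|_\sigma\rangle=-\av{(\nabla\tilde X_af,Y_a)},\qquad\av{\,\cdot\,}:=\sum_a\langle\omega^2\,\cdot\,\rangle .
\end{equation}
For $f=\Phi$, Eq.~\eqref{eq:riccati} gives $\nabla\tilde X_a\Phi=\delta_a$. For $f=F$, let $\partial$ be the derivative along $X_a$ at fixed co-moving $\zeta$, so that $\tilde X_aF=\partial F+(\nabla F,V_a)$. At $\sigma$ we then have $\nabla\tilde X_aF=\partial\nabla F+F''V_a$. Differentiating $\nabla F|_\sigma=0$ gives $\partial\nabla F=-F''\mathcal D_a\sigma$, and so $\nabla\tilde X_aF=-F''Y_a$. Since $\Phi+\varphi=F+(1+\lambda)\Phi$, Eq.~\eqref{eq:backward} becomes the exact identity
\begin{equation}
\label{eq:identity}
\frac2t\langle\varphi_t|_\sigma\rangle=\av{\varphi''(Y_a,Y_a)-\lambda\Phi''(Y_a,Y_a)-(1+\lambda)(\delta_a,Y_a)} .
\end{equation}

Now substitute $Y_a=Z_a-\delta_a$, where $Z_a=\mathcal D_a\sigma+\sigma\delta_a^\dagger\sigma$, and let $z^2=\av{\|Z_a\|_2^2}$, which is finite. The form of $\varphi''$ implies $|\av{\varphi''(\delta_a,\delta_a)}|\le4\nu$. The right side of Eq.~\eqref{eq:identity} is therefore
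\begin{equation}
\av{\|\delta_a\|_2^2}-\lambda z^2+(\lambda-1)\av{(\delta_a,Z_a)}+O\big(\nu+\mathcal Nz+z^2+\mathcal N^2/\kappa\big).
\end{equation}
Split the cross term as $(\delta_a-\delta_a',Z_a)+(\delta_a',\sigma\delta_a^\dagger\sigma)+(\delta_a',\mathcal D_a\sigma)$, and integrate the last piece by parts. This gives
\begin{equation}
|\av{(\delta_a,Z_a)}|\le\epsilon z+\frac{9\mathcal N(\mathcal N+\epsilon)}{\kappa^2}+\frac{3(b+b_\omega)}{\kappa},\qquad b_\omega=\sum_a\big\langle|X_a(\omega^2)|\,\|\delta_a'\|_1\big\rangle .
\end{equation}
The errors that involve $z$ are $O\big((\mathcal N+\kappa\epsilon)z+z^2\big)$. For $\kappa\ge\kappa_0$ they are at most $\kappa z^2+O(\mathcal N^2/\kappa+\kappa\epsilon^2)$. We conclude that
\begin{equation}
\Big|\frac2t\langle\varphi_t|_\sigma\rangle-\av{\|\delta_a\|_2^2}+\lambda z^2\Big|\le\kappa z^2+O\big(\nu+b+b_\omega+\mathcal N^2/\kappa+\kappa\epsilon^2\big).
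\end{equation}
The unknown $z$ cancels from the upper bound on $\langle\varphi_t|_\sigma\rangle$ when $\lambda=\kappa$, and from the lower bound when $\lambda=-\kappa$. In both cases $\langle\varphi_t|_\sigma\rangle$ is within $n\ln2$ of $\langle\E\ln|\det\mathsf A_t|\rangle$. App.~\ref{app:cutoff} shows that the cutoff can be removed at fixed $t$, with $b_\omega\to0$. Letting $t\to\infty$ afterwards proves Eq.~\eqref{eq:stable}.

\section{The entanglement entropy}
\label{sec:ent}

We now return to the exact evolution, restore $\gamma$, and prove Eqs.~\eqref{eq:B} and \eqref{eq:C}. The large-$d$ rate for $\alpha=2$ is known from the replica analysis of Vardhan and Moudgalya \cite{VM}, and a dependence $\alpha/(\alpha-1)$ has appeared in a Sachdev-Ye-Kitaev chain \cite{GLQ}. We need bounds that stay valid as $\alpha\to1$, so we avoid replicas.

\subsection{R\'enyi entropies}

Since $\sum_pO_p^2=d$, each bond contributes a drift $-\gamma\psi/2$ to the It\^o form of Eq.~\eqref{eq:model}. Averaging the propagator over the noise of one bond, for a time $s$, therefore switches that bond off and multiplies by $e^{-\gamma s/2}$.

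View $\psi$ as a matrix across bond $i$, and let $f_i=\E\Tr\rho_i^\alpha=\E\|\psi\|_{2\alpha}^{2\alpha}$. This power of the norm is convex. Averaging first over the noise on bond $i$ gives $f_i(t)\ge e^{-\alpha\gamma t}f_i(0)\ge e^{-\alpha\gamma t}D^{1-\alpha}$. This is the upper bound in Eq.~\eqref{eq:B}.

For the lower bound we use It\^o's formula. Only the noise on bond $i$ contributes, because the other bonds act unitarily on one side of the cut. Write $\|\psi\|_{2\alpha}^{2\alpha}=\frac12\Tr\phi(\hat\psi)$, with $\phi(x)=|x|^{2\alpha}$ and $\hat\psi=\left(\begin{smallmatrix}0&\psi\\ \psi^\dagger&0\end{smallmatrix}\right)$. In an eigenbasis of $\hat\psi$, with eigenvalues $x_j$, the second derivative in a direction $w$ is
\begin{equation}
\frac12\sum_{jk}\frac{\phi'(x_j)-\phi'(x_k)}{x_j-x_k}|\hat w_{jk}|^2\le2\alpha(2\alpha-1)\left[\Tr(\psi\psi^\dagger)^{\alpha-1}ww^\dagger+\Tr(\psi^\dagger\psi)^{\alpha-1}w^\dagger w\right].
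\end{equation}
Here we bounded the divided difference by $\phi''(x_j)+\phi''(x_k)$. For $w_a=\sqrt\gamma\,T_a\psi/d$, the sum over the bond is $\sum_aw_aw_a^\dagger=\gamma\rho_{i-1}\otimes1/d$. The H\"older and Young inequalities give
\begin{equation}
\Tr\big[\rho_i^{\alpha-1}(\rho_{i-1}\otimes1/d)\big]\le d^{-(\alpha-1)/\alpha}\,\frac{(\alpha-1)\Tr\rho_i^\alpha+\Tr\rho_{i-1}^\alpha}{\alpha},
\end{equation}
and the right side of the cut is treated in the same way. With $c=3d^{-(\alpha-1)/\alpha}$ we obtain
\begin{equation}
\label{eq:walk}
\dot f_i\le-\alpha\gamma(1-2c)f_i+\gamma c\,(f_{i-1}+f_{i+1}-2f_i).
\end{equation}
The last term generates a random walk, and all $f_j\le1$. For $c\le\frac12$, the maximum principle bounds $f_i(t)$ by $e^{-\alpha\gamma(1-2c)t}$ plus the probability that the walk reaches an end by time $t$. That probability vanishes as $N\to\infty$. This proves the lower bound in Eq.~\eqref{eq:B}, which is trivial for $c>\frac12$.

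\subsection{The von Neumann entropy}

For $d\ge144$, choose $\alpha\le2$ with $d^{(\alpha-1)/\alpha}=12$. Then $S_1\ge S_\alpha$ and Eq.~\eqref{eq:B} give $\dot S_1\ge\gamma\ln d/(2\ln12)\ge\frac15\gamma\ln d$.

For smaller $d$ we take $\alpha=2$. Because $\sum_pO_p\otimes O_p$ is the swap, It\^o's formula gives the exact equation (compare Ref.~\cite{VM})
\begin{equation}
\dot f_i=\frac{2\gamma}{d^2}\left(df_{i-1}+df_{i+1}-d^2f_i-f_i'\right).
\end{equation}
Here $f_i'$ is the mean purity of the region left of bond $i-1$ together with qudit $i+1$. Adding one qudit lowers a purity by at most a factor $d$, so $f_i'\ge f_{i-1}/d$. The random-walk argument now gives $\dot S_1\ge2\gamma(1-2/d+d^{-3})$. This is at least $\gamma/4$ for $d=2,3$ and at least $\gamma$ for $d\ge4$. It therefore exceeds $\frac15\gamma\ln d$ for all $d<144$.

For the upper bound we combine the minimal-cut idea \cite{Nahum} with the Efron-Stein decomposition \cite{ES}. Divide $[0,t]$ into $M=\lceil\gamma t/\ln2\rceil$ equal windows, so that $q=e^{-\gamma t/M}\ge\frac12$. In one window, let $\mathcal U$ be the propagator and let $\E_j$ average over the noise of bond $j$, with $\E_N=1$. The operators
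\begin{equation}
\mathbb P_\ell=\E_{i+\ell}\prod_{j=i}^{i+\ell-1}(1-\E_j),\qquad0\le\ell\le N-i,
\end{equation}
are mutually orthogonal projections on square-integrable functions of the noise, and they sum to one. Averaging $\mathcal U$ over $k$ bonds gives $q^{k/2}$ times a unitary. Expanding the product, we find for any fixed vector $v$
\begin{equation}
\E\|(\mathbb P_\ell\,\mathcal U)v\|^2=q(1-q)^\ell\|v\|^2 ,
\end{equation}
where the factor $q$ is absent for $\ell=N-i$. These weights form a truncated geometric distribution of mean at most one. Moreover, $\mathbb P_\ell\,\mathcal U$ is a product operator across bond $i+\ell$. Moving the cut there and back shows that it multiplies the Schmidt rank at bond $i$ by at most $d^{2\ell}$.

Doing this in every window writes $\psi(t)$ as a sum of terms labelled by $(\ell_1,\dots,\ell_M)$, which are orthogonal on average. Their mean squared norms are the joint law of $M$ independent variables of the above kind. At most $2^{M+k}$ terms have $\sum_s\ell_s\le k$, and each has rank at most $Dd^{2k}$. Let $p_1\ge p_2\ge\dots$ be the eigenvalues of $\rho_i(t)$. By the Eckart-Young theorem, for every integer $k\ge0$,
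\begin{equation}
\E\sum_{j>D2^M(2d^2)^k}p_j\le\Pr\Big(\sum_s\ell_s>k\Big).
\end{equation}
Summing over $k$ gives $\E\sum_jp_j\ln j\le\ln D+M\ln(4d^2)$. For any $\beta>1$, Gibbs' inequality gives $-\sum_jp_j\ln p_j\le\beta\sum_jp_j\ln j+\ln\sum_{j\ge1}j^{-\beta}$. Letting $t\to\infty$ and then $\beta\to1$, we find $\dot S_1\le\gamma\ln(4d^2)/\ln2\le6\gamma\ln d$. This completes the proof of Eq.~\eqref{eq:C}.

\section{Discussion}
\label{sec:disc}

The results confirm the mechanism proposed by Leontica and Green \cite{LG} and sharpen its conclusion. Squeezing on the manifold is leakage multiplied by $\Tr\Gamma^{-1}$, and the bond average of this factor lies between $D^2$ and $dD^2/(d-1)$. In the Brownian chain at large $d$, the squeezing accumulates into the KS entropy, so $\hks/D^2$ measures the rate of leakage per bond. Heuristically, the R\'enyi entropies with $\alpha>1$ are set by the weight that has not yet leaked at the cut. The von Neumann entropy instead gains of order $\ln d$ from each event. By Eq.~\eqref{eq:law}, no bound $\dot S_1\le\mathrm{const}\times\hks/D^2$ can hold with a constant independent of $d$.

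Some restriction on the dynamics or the initial states is necessary. Take $H=-\sum_j\sigma_j^x\sigma_{j+1}^x-g\sum_j\sigma_j^z$, with all spins up and the two ancillae maximally entangled. For every $D$ this is a TDVP fixed point, up to a phase, with saturated entanglement. Let $x_j$ be the $D\times D$ amplitude of a flip at site $j$. Eqs.~\eqref{eq:linear} and \eqref{eq:Delta} give $i\dot x_j=2gx_j-\sum_\pm(x_{j\pm1}+x_{j\pm1}^\dagger)$. The squared frequencies are $4g(g-2\cos k)$, so every exponent vanishes for $g>2$. Yet the exact evolution is an Ising quench with linear entanglement growth \cite{FC}.

Two questions remain open. First, we have not optimised $C$, and our lower bound on $\hks$ is informative only for $d>C^2$. For qubits we obtain $\hks\lesssim\gamma D^2$, and hence $\dot S_1\gtrsim\hks/D^2$, but not the reverse inequality. Second, Eqs.~\eqref{eq:count} and \eqref{eq:flat} do not involve noise, whereas the passage from instantaneous squeezing to Lyapunov exponents does. Extending it to a chaotic time-independent Hamiltonian would require control of the time correlations of $\Delta$.

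\appendix

\section{The regularised squeezing tensor}
\label{app:estimates}

In this appendix we prove Eq.~\eqref{eq:inputs}. Fix a bond $1\le i\le N-1$, restrict sums over $a$ to that bond, and let
\begin{equation}
\theta^2=d^{-1}+\chi_{i-1}+\chi_i+\chi_{i+1}.
\end{equation}
By Eq.~\eqref{eq:flat} and the Cauchy-Schwarz inequality, $\sum_i\langle\theta^2\rangle\lesssim(N-1)/d$ and $\sum_i\langle\theta\rangle\lesssim(N-1)/\sqrt d$. It thus suffices to prove the pointwise bounds \eqref{eq:e1}, \eqref{eq:e2}, \eqref{eq:e3} and \eqref{eq:e4} below.

We work with matrices in $\mathcal W_i$. After transposing the basis on the right qudit, $T_aA=O_pAO_q$. The partial trace over a qudit is written $\tr$, so that $\sum_pO_pYO_p=\tr Y\otimes1$. We write $T_a\psi=\xi_a+R_a$ as in Eq.~\eqref{eq:split}.

Define
\begin{equation}
U=2\sqrt D\,\psi\,(1+D\psi^\dagger\psi)^{-1},\qquad\bar\Delta_a'=\mathcal S[T_aU,U],\qquad\delta_a'=-i\Delta_a' .
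\end{equation}
If $y$ runs over the nonzero singular values of $\sqrt D\psi$, those of $U$ are $\tilde y=2y/(1+y^2)$. Hence $\|U\|\le1$, $\|U\|_2^2\le D$ and $\|U\|_1\le D$, and $\delta_a'$ is smooth and bounded. We have $\sum(y-1/y)^2=D\chi_i$, and each of $|y-1|$, $|y-\tilde y|$ and $|1/y-\tilde y|$ is at most $|y-1/y|$. Therefore
\begin{equation}
\label{eq:close}
\|\sqrt{D\Gamma_j}-1\|_2^2\le D\chi_j,\qquad\|\sqrt D\psi-U\|_2^2\le D\chi_i,\qquad\|\check\psi_i-\sqrt DU\|_2^2\le D^2\chi_i ,
\end{equation}
where the first bound holds on every bond $j$.

\subsection{The quantities $\mathcal N$ and $\epsilon$}

We have $\sum_a\|P(T_a\psi)\|_2^2=d\,\|\sqrt{\tr P}\sqrt{\Gamma_{i-1}}\|_2^2$. The matrix $\tr P$ has trace $D$ and norm at most $d$. By Eq.~\eqref{eq:close}, the sum is thus at most $d(1+\sqrt{d\chi_{i-1}})^2$. The same holds on the right, and $\|\xi_a\|^2\le\|P(T_a\psi)\|_2^2+\|(T_a\psi)P'\|_2^2$. Hence
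\begin{equation}
\label{eq:xi}
d^2-\sum_a\|R_a\|^2=\sum_a\|\xi_a\|^2\le4d^2\theta^2 .
\end{equation}
Eq.~\eqref{eq:count} then gives
\begin{equation}
\label{eq:e1}
2d^2D^2(1-4\theta^2)\le\sum_a\|\delta_a\|_2^2\le2d^2D^2(1+\theta^2).
\end{equation}
Next, $\bar\Delta_a-\bar\Delta_a'=\mathcal S[R_a,\check\psi_i-\sqrt DU]+\mathcal S[T_a(\sqrt D\psi-U)-\sqrt D\xi_a,U]$. Using $\sum_a\|T_aA\|_2^2=d^2\|A\|_2^2$ with Eqs.~\eqref{eq:close} and \eqref{eq:xi}, we find
\begin{equation}
\label{eq:e2}
\sum_a\|\delta_a-\delta_a'\|_2^2\lesssim d^2D^2\theta^2 .
\end{equation}

\subsection{The quantity $b$}

The field $X_a=-i\xi_a$ is tangent to the rank-$D$ matrices in $\mathcal W_i$, so $\mathcal W_i$ is constant along its flow. The form $\bar\Delta_a'$ depends on an argument $u$ only through $uP'$ and $Pu$. These are projections onto subspaces of $\mathcal T$, so the form annihilates normal vectors. A co-moving frame obeys $\dot e_j=-iT_ae_j$ up to a normal vector, and therefore
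\begin{equation}
\label{eq:deriv}
\mathcal D_a\bar\Delta_a'=\mathcal S[T_a\dot U_a,U]+\mathcal S[T_aU,\dot U_a]-i\bar\Delta_a'(T_a\cdot,\cdot)-i\bar\Delta_a'(\cdot,T_a\cdot),
\end{equation}
where $\dot U_a$ is the derivative of $U$ along $X_a$. For $Y=\sqrt D\psi$ we have $\dot U=2(1+YY^\dagger)^{-1}\dot Y(1+Y^\dagger Y)^{-1}-\frac12U\dot Y^\dagger U$. By Eq.~\eqref{eq:xi},
\begin{equation}
\Omega:=\Big(\sum_a\|\dot U_a\|_2^2\Big)^{1/2}\le5d\sqrt D\,\theta .
\end{equation}

For the first term of Eq.~\eqref{eq:deriv}, note that $U$ has constant rank, so $\dot U_a=P\dot U_a+(1-P)\dot U_aP'$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}
\Big\|\sum_{pq}O_pP\dot U_{pq}O_q\Big\|_1\le\sum_p\|O_pP\|_2\Big\|\sum_q\dot U_{pq}O_q\Big\|_2\le\sqrt{dD}\,\sqrt d\,\Omega .
\end{equation}
The piece ending in $P'$ obeys the same bound. Since $\|U\|_1\le D$, the first term sums to a form of trace norm at most $4dD^{3/2}\Omega$.

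For the second term, any coefficients $c_a$ satisfy $\|\sum_ac_aT_aU\|_2^2\le D\sum_a|c_a|^2$, because the $T_a$ are orthonormal two-qudit operators. Applying this to each entry of $\dot U_a$ gives $\|\sum_am[T_aU,\dot U_a]\|_2\le\sqrt D\,\Omega$. This form has rank at most $\dim\mathcal W_i=d^2D^2$, so its trace norm is at most $dD^{3/2}\Omega$.

The last two terms sum exactly:
\begin{equation}
\sum_am[T_aU,U](T_au,v)=d\Tr\big[\tr(U^\dagger u)\tr(U^\dagger v)\big],\qquad
\sum_am[T_aU,U](u,T_av)=d\Tr\big[\tr(uU^\dagger)\tr(vU^\dagger)\big].
\end{equation}
The maps $u\mapsto\tr(U^\dagger u)$ and $u\mapsto\tr(uU^\dagger)$ have squared Hilbert-Schmidt norm $D\|U\|_2^2\le D^2$. Each of these forms thus has trace norm at most $dD^2\le d^2D^2\theta$. Altogether,
\begin{equation}
\label{eq:e3}
\Big\|\sum_a\mathcal D_a\delta_a'\Big\|_1\lesssim d^2D^2\theta .
\end{equation}

\subsection{The quantity $\nu$}

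Let $\pi$ and $\pi'$ be the spectral projectors of $\tr P$ and $\tr P'$ onto eigenvalues at most $4$. They act on the bond indices only. Put $U^\circ=\pi U\pi'$. We first show that $U^\circ$ is close to $U$.

Let $U_0$ be the partial isometry in the polar decomposition of $\psi$, and let $x=\|(1-\pi)U_0\|_2\ge\|(1-\pi)U\|_2$. Then $x^2=\Tr[(1-\pi)\tr P]$, which is at least four times the rank of $1-\pi$ on $\mathcal L_{i-1}$. Eq.~\eqref{eq:close} gives
\begin{equation}
x\le\|(1-\pi)\sqrt{D\Gamma_{i-1}}\|_2+\sqrt{D\chi_i}\le\tfrac12x+\sqrt{D\chi_{i-1}}+\sqrt{D\chi_i}.
\end{equation}
With the same argument for $\pi'$, we obtain $\|U-U^\circ\|_2\lesssim\sqrt D\,\theta$. The forms $\bar\Delta_a^\circ=\mathcal S[T_aU^\circ,U]$ therefore satisfy $\sum_a\|\Delta_a-\Delta_a^\circ\|_2^2\lesssim d^2D^2\theta^2$ and $\sum_a\|\Delta_a^\circ\|_2^2\le4d^2D^2$. Replacing $\Delta_a$ by $\Delta_a^\circ$ changes $\sum_a\Tr(\eta\Delta_a\eta\Delta_a)$ by $O\big(d^2D^2(\theta+\theta^2)\big)$.

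Write $A_a=T_aU^\circ$. On its supports, which do not depend on $a$, the form $m[A_a,U]$ is a $dD^2\times dD^2$ matrix $m_a$. It equals $\bar A_a$ tensored with a fixed contraction. Up to complex conjugation, $\sum_a\Tr(\eta\Delta_a^\circ\eta\Delta_a^\circ)$ consists of four sums $\sum_a\Tr(\eta_1m_a'\eta_2m_a'')$. In each, $m_a'$ and $m_a''$ are $m_a$ or $m_a^{\mathsf T}$, and $\eta_1,\eta_2$ are contractions of size $dD^2$. By the Cauchy-Schwarz inequality, each sum is at most
\begin{equation}
dD^2\Big\|\sum_am_a'\otimes m_a''^{\mathsf T}\Big\|\le dD^2\max\Big\{\Big\|\sum_aA_a\otimes A_a\Big\|,\ \Big\|\sum_aA_a\otimes A_a^{\mathsf T}\Big\|\Big\}.
\end{equation}
With bond indices $x,y$ and qudit indices $r,s$, completeness of the $O_p$ gives
\begin{equation}
\sum_a(A_a)_{xr,ys}(A_a)_{x'r',y's'}=U^\circ_{xr',ys'}\,U^\circ_{x'r,y's}.
\end{equation}
Up to permutations of rows and columns, the first operator in the maximum is thus $U^\circ\otimes U^\circ$, of norm at most one. The second is $\tilde U\otimes\tilde U^{\mathsf T}$, where $\tilde U$ is $U^\circ$ with its qudit indices transposed.

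To bound $\tilde U$, write $P=JJ^\dagger$ with $J$ an isometry. Let $B_r$ and $B_s'$ be the $D\times D$ blocks of $\pi J$ and $J^\dagger U\pi'$. The blocks of $U^\circ$ are $B_rB_s'$, with $\sum_rB_rB_r^\dagger=\pi(\tr P)\pi\le4$ and $\sum_sB_s'^\dagger B_s'\le\pi'(\tr P')\pi'\le4$. For unit vectors $(u_s)$ and $(v_r)$,
\begin{equation}
\Big|\sum_{rs}\langle u_s|B_rB_s'v_r\rangle\Big|\le\Big(\sum_{rs}\|B_r^\dagger u_s\|^2\Big)^{1/2}\Big(\sum_{rs}\|B_s'v_r\|^2\Big)^{1/2}\le4 .
\end{equation}
Hence $\|\tilde U\|\le4$, and the four sums total at most $64dD^2$. We conclude that
\begin{equation}
\label{eq:e4}
\sup_\eta\Big|\sum_a\Tr(\eta\delta_a\eta\delta_a)\Big|\lesssim d^2D^2(\theta+\theta^2).
\end{equation}

\section{Removal of the cutoff}
\label{app:cutoff}

In this appendix we show that the projected flow never reaches a state of lower rank, and we justify the limit $\omega\to1$. The constant $c$ may depend here on $N$, $d$ and $D$, but not on the cutoff.

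The function $\tau=\sum_{i=0}^N\tau_i$ has compact sublevel sets in $\mathcal M$, and it is integrable by Sec.~\ref{sec:schmidt}. Differentiating a Schmidt projector or a pseudo-inverse along a bounded tangent vector costs one factor $\|\psi^+\|\le\sqrt\tau$. Eqs.~\eqref{eq:split}, \eqref{eq:Delta} and \eqref{eq:riccati} therefore give, for both $f=\ln\tau$ and $f=\Phi$,
\begin{equation}
|\tilde X_af|\le c\sqrt\tau,\qquad|\tilde X_a^2f|\le c\tau .
\end{equation}
Take $\omega=\omega_0(\ln\tau-k)$, where $\omega_0$ is a smooth step from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. Then $|X_a\omega|\le c\sqrt\tau$, and $X_a\omega$ vanishes where $\ln\tau\le k$. By dominated convergence, $b_\omega\to0$ and $\av{\|\delta_a\|_2^2}\to\mathcal N^2$ as $k\to\infty$.

The cut-off process preserves $\mu$, because its generator is a sum of divergences with compactly supported coefficients. Start it from $\mu$ and $\zeta=0$. The drift and the rate of quadratic variation of $f$ are then bounded by $c\,\tau(\psi_s)$, whose law is integrable and independent of $s$ and $k$.

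For $f=\ln\tau$, Doob's inequality bounds the mean of $\sup_{s\le t}\ln\tau(\psi_s)$ uniformly in $k$. The probability of reaching $\ln\tau\ge k$ by time $t$ thus tends to zero. Until that happens, the cut-off process coincides with the original one. The original process therefore stays in $\mathcal M$ almost surely and preserves $\mu$.

For $f=\Phi$, we have $\Phi(\zeta_t)=\ln|\det\mathsf A_t|$. Its martingale part is bounded in mean square. Its drift part is dominated by a time integral of identically distributed integrable variables. The family is thus uniformly integrable, and its mean converges to that of the original process. The same estimates show that $\sup_{s\le1}\Phi(\zeta_s)$ is integrable for the original process. The linearised flow and its inverse have norm at most $2e^{\Phi}$, so the ergodic theorems of Oseledets and Kingman apply \cite{Arnold}. They give the Lyapunov spectrum and Eq.~\eqref{eq:Sigma}.

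\begin{thebibliography}{99}
\bibitem{Pesin} Ya.~B. Pesin, Russ. Math. Surv. \textbf{32}(4), 55 (1977).
\bibitem{Bianchi} E.~Bianchi, L.~Hackl, and N.~Yokomizo, J. High Energy Phys. 03 (2018) 025.
\bibitem{TDVP} J.~Haegeman, J.~I. Cirac, T.~J. Osborne, I.~Pi\v{z}orn, H.~Verschelde, and F.~Verstraete, Phys. Rev. Lett. \textbf{107}, 070601 (2011).
\bibitem{Geometry} J.~Haegeman, M.~Mari\"en, T.~J. Osborne, and F.~Verstraete, J. Math. Phys. \textbf{55}, 021902 (2014).
\bibitem{Hallam} A.~Hallam, J.~G. Morley, and A.~G. Green, Nat. Commun. \textbf{10}, 2708 (2019), arXiv:1806.05204.
\bibitem{LG} S.~Leontica and A.~G. Green, \emph{Entanglement growth from squeezing on the MPS manifold}, arXiv:2401.13740.
\bibitem{LGzero} S.~Leontica and A.~G. Green, \emph{Zero-point energy of tensor fluctuations on the MPS manifold}, arXiv:2410.22411.
\bibitem{LGmeasure} S.~Leontica and A.~G. Green, \emph{An unbiased measure over the matrix product state manifold}, arXiv:2505.00073.
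\bibitem{Michailidis} A.~A. Michailidis, C.~J. Turner, Z.~Papi\'c, D.~A. Abanin, and M.~Serbyn, Phys. Rev. X \textbf{10}, 011055 (2020).
\bibitem{Werman} Y.~Werman, \emph{Quantum chaos in a Rydberg atom system}, arXiv:2001.06110.
\bibitem{VM} S.~Vardhan and S.~Moudgalya, \emph{Entanglement dynamics from universal low-lying modes}, arXiv:2407.16763.
\bibitem{Newman} C.~M. Newman, Commun. Math. Phys. \textbf{103}, 121 (1986).
\bibitem{Forni} M.~Kontsevich and A.~Zorich, arXiv:hep-th/9701164; G.~Forni, Ann. Math. \textbf{155}, 1 (2002).
\bibitem{BBPS} J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith, Invent. Math. \textbf{227}, 429 (2022).
\bibitem{Flows} \emph{Lyapunov exponents of volume-preserving stochastic flows: quantitative lower bounds and positivity criteria}, arXiv:2612.31843.
\bibitem{Unifying} J.~Haegeman, C.~Lubich, I.~Oseledets, B.~Vandereycken, and F.~Verstraete, Phys. Rev. B \textbf{94}, 165116 (2016).
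\bibitem{Hubig} C.~Hubig, J.~Haegeman, and U.~Schollw\"ock, Phys. Rev. B \textbf{97}, 045125 (2018).
\bibitem{PB} M.~Psenka and N.~Boumal, \emph{Second-order optimization for tensors with fixed tensor-train rank}, arXiv:2011.13395.
\bibitem{Kunita} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations} (Cambridge University Press, 1990).
\bibitem{CIL} M.~G. Crandall, H.~Ishii, and P.-L. Lions, Bull. Am. Math. Soc. \textbf{27}, 1 (1992).
\bibitem{GLQ} Y.~Gu, A.~Lucas, and X.-L. Qi, J. High Energy Phys. 09 (2017) 120.
\bibitem{Nahum} A.~Nahum, J.~Ruhman, S.~Vijay, and J.~Haah, Phys. Rev. X \textbf{7}, 031016 (2017).
\bibitem{ES} B.~Efron and C.~Stein, Ann. Stat. \textbf{9}, 586 (1981).
\bibitem{FC} M.~Fagotti and P.~Calabrese, Phys. Rev. A \textbf{78}, 010306(R) (2008).
\bibitem{Arnold} L.~Arnold, \emph{Random Dynamical Systems} (Springer, 1998).
\end{thebibliography}

\end{document}
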